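\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{que*}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exact constants for $\ell^p$-energy minimization]{Consensus under $\ell^p$-energy minimization:\\ exact constants and extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

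\begin{document}

\begin{abstract}
Each vertex of a connected $n$-vertex graph holds an opinion in $[0,1]$. At every step, a uniformly random vertex adopts the opinion that minimizes the $\ell^p$ energy. Amir, Nazarov and Peres showed that the worst expected time to reach $\epsilon$-consensus is $n^{\beta_p}$ up to constant and logarithmic factors, where $\beta_p=\max(\frac{2p}{p-1},3)$. For $1<p\le2$ and every small fixed $\epsilon$, we prove that this time is asymptotic to
\[
\frac{p-1}{2}\Bigl(\frac{\Gamma(p)}{(p+1)^{p+1}}\Bigr)^{\frac1{p-1}}\,n^{\beta_p}\log\frac1\epsilon\,.
\]
Every asymptotically extremal graph is close to a barbell with proportions $1:(p-1):1$. The formula fails for all $2<p<3$. We also find the optimal constant in their energy decay estimate: it is $2(p+1)^{(p+1)/(p-1)}$ for $1<p\le2$, and $\pi^2(p-1)/p$ for $p>3$, where the path is asymptotically extremal.
\end{abstract}
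\maketitle

\section{Introduction}

Fix $1<p<\infty$ and a connected simple graph $G=(V,E)$ with $n$ vertices. The energy of an opinion profile $f:V\to\R$ is
\[
\en(f):=\sum_{\{u,v\}\in E}|f(u)-f(v)|^p\,.
\]
Write $f^v$ for the profile obtained by replacing $f(v)$ with the minimizer of $y\mapsto\sum_{w\sim v}|y-f(w)|^p$. The \emph{$\ell^p$-energy minimization dynamics} are given by $f_t:=f_{t-1}^{v_t}$, where $v_1,v_2,\dots$ are independent uniform vertices. With $\osc(f):=\max f-\min f$, the $\epsilon$-consensus time is
\[
\tau_p(\epsilon):=\min\{t\ge0:\osc(f_t)\le\epsilon\}\,.
\]

Let $\beta_p:=\max\{\frac{2p}{p-1},3\}$. The main theorem of Amir, Nazarov and Peres \cite[Theorem 1.2]{ANP} provides $c_p,C_p>0$ such that, for all $G$, all $f_0:V\to[0,1]$ and all $\epsilon\le1/2$,
\begin{equation}\label{eq:ANP}
\E[\en(f_t)]\le\exp(-c_pn^{-\beta_p}t)\,\en(f_0)\,,\qquad
\E[\tau_p(\epsilon)]\le C_pn^{\beta_p}\log\frac n\epsilon\,.
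\end{equation}
It also shows that the exponent $\beta_p$ cannot be lowered.

\begin{que*}
What are the exact asymptotics in \eqref{eq:ANP}, and which graphs are the slowest?
\end{que*}

\subsection{The worst consensus time}
Let $T_p(n,\epsilon)$ be the supremum of $\E[\tau_p(\epsilon)]$ over connected $n$-vertex graphs and profiles $f_0:V\to[0,1]$. Put
\[
K_p:=\frac{p-1}{2}\Bigl(\frac{\Gamma(p)}{(p+1)^{p+1}}\Bigr)^{\frac1{p-1}}\,.
\]
For example, $K_2=1/54$.

\begin{thm}\label{th:main}
Fix $1<p\le2$. There exist $\epsilon_p,C_p>0$ with the following properties.
\begin{itemize}
\item[\bf(a)] For each fixed $\epsilon\in(0,\epsilon_p]$, as $n\to\infty$,
\[
T_p(n,\epsilon)=(K_p+o(1))\,n^{\beta_p}\log\frac1\epsilon\,.
\]
The upper bound holds uniformly in $\epsilon\in(0,\epsilon_p]$.
\item[\bf(b)] For each fixed $\epsilon\in(0,1)$, every limit point of $n^{-\beta_p}T_p(n,\epsilon)-K_p\log\frac1\epsilon$ lies in $[0,C_p]$.
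\item[\bf(c)] Suppose that a sequence of graphs and profiles attains the asymptotics in {\rm(a)}. Then the graphs contain two vertex sets, each of size $(\frac1{p+1}+o(1))n$ and edge density $1-o(1)$, at distance $(\frac{p-1}{p+1}+o(1))n$ from each other.
\end{itemize}
\end{thm}

The exponent $\beta_p$ is given by one formula on all of $(1,3)$. The formula for the constant, however, stops being valid exactly at $p=2$.

\begin{thm}\label{th:fail}
For every $2<p<3$ there is $K_p'>K_p$ such that, for each $\epsilon\in(0,1)$,
\[
\liminf_{n\to\infty}n^{-\beta_p}T_p(n,\epsilon)\ge K_p'\log\frac1\epsilon\,.
\]
\end{thm}

\subsection{Sharp constants for the energy}
Let $c_p(n)$ be the largest constant for which the first inequality in \eqref{eq:ANP} holds for all connected $n$-vertex graphs, all $f_0$ and all $t$.

\begin{thm}\label{th:energy}
We have
\[
\lim_{n\to\infty}c_p(n)=
\begin{cases}
2(p+1)^{\frac{p+1}{p-1}}&1<p\le2\,,\\[.5ex]
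\pi^2\,\frac{p-1}{p}&p>3\,.
\end{cases}
\]
The limit is attained by barbells in the first case and by paths in the second.
\end{thm}

Theorem \ref{th:main} does not follow from Theorem \ref{th:energy}. At $p=2$, for instance, the optimal energy estimate gives $2K_2$ as the coefficient of $\log\frac1\epsilon$. We do not determine the constant in the consensus time for $p>2$, or the energy constant for $2<p\le3$; see Section \ref{s:open}.

\subsection{Background and earlier work}
For $p=2$ the process is the asynchronous DeGroot dynamics. Elboim, Peres and Peretz \cite{EPP} related its consensus time to the relaxation time of the random walk, and their bounds give $T_2(n,\epsilon)=O(n^4\log\frac1\epsilon)$. Aksoy, Chung, Tait and Tobin \cite{ACTT} proved the conjecture of Aldous and Fill that the largest relaxation time is $(1+o(1))n^3/54$. The case $p=2$ of Theorem \ref{th:energy} is a reformulation of their theorem. In Section \ref{s:clusters} we adapt their reduction to two-valued functions and their count of vertices off a geodesic.

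For $p\neq2$, Gan, Peres and Zuo \cite{GPZ} treated prescribed boundary values; when $p<2$, their bound has no factor $\log n$. Gan \cite{Gan} estimated the consensus time of boxes, trees and expanders. He also bounded the energy decay in terms of a degree-weighted Poincar\'e constant, and the use of H\"older's inequality in Lemma \ref{le:forces} is the same as his. These works do not identify leading constants.

From \cite{ANP} we take the barbell, the use of comparison profiles, and the idea of sorting the opinions and summing the fluxes through the resulting cuts. The initial smoothing in Section \ref{s:finish} is an argument of Nash type. The extraction of a well-connected subgraph in Claim \ref{cl:speed} is a standard device of extremal graph theory.

\subsection{Forces and monotonicity}\label{s:prelim}
Throughout,
\[
q:=p-1\,,\qquad\phi(x):=|x|^q\sgn(x)\,,\qquad M:=n^{\beta_p}\,,\qquad\gamma:=\Gamma(p)=\E[A^q]\,,
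\]
where $A$ is exponential with mean $1$. We write $d_v$ for the degree, $d_G$ for the graph distance, and $\vol(S):=\sum_{v\in S}d_v$. Define the \emph{force} and the \emph{energy drop} by
\[
\rho_f(v):=\sum_{w\sim v}\phi(f(v)-f(w))\,,\qquad\cD_v(f):=\en(f)-\en(f^v)\,,\qquad\cD:=\sum_v\cD_v\,.
\]
Let $\rho_f(S):=\sum_{v\in S}\rho_f(v)$ and $\|\rho_f\|_S:=\sum_{v\in S}|\rho_f(v)|$. One step lowers the expected energy by $\cD(f)/n$, so
\begin{equation}\label{eq:gap}
c_p(n)=-M\log\Bigl(1-\frac1n\inf_{G,f}\frac{\cD(f)}{\en(f)}\Bigr)\,.
\end{equation}

Summation by parts gives $\ip{\rho_f}{h}=\sum_{e}\phi(\nabla f(e))\nabla h(e)$, for any orientation of the edges. In particular, $\rho_f(V)=0$ and $\ip{\rho_f}{f}=\en(f)$. Convexity, and H\"older's inequality along a geodesic, give
\begin{gather}
\cB(h,f):=\en(h)-\en(f)-p\ip{\rho_f}{h-f}\ge0\,,\label{eq:convex}\\
|f(u)-f(v)|^p\le d_G(u,v)^q\,\en(f)\,.\label{eq:morrey}
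\end{gather}

The updated value at $v$ is the zero of $y\mapsto\sum_{w\sim v}\phi(y-f(w))$. Hence
\begin{equation}\label{eq:compare}
f\le b\text{ on }V\setminus\{v\}\quad\text{and}\quad\sum_{w\sim v}\phi(y-b(w))\ge0\qquad\Longrightarrow\qquad f^v(v)\le y\,,
\end{equation}
and the same holds with all inequalities reversed. It follows that $f\mapsto f^v$ is nonexpansive in the supremum norm. An update at $v$ sets the force at $v$ to zero, and changes the forces at the neighbours by amounts of one sign that add up to $\rho_f(v)$. Therefore
\begin{equation}\label{eq:l1}
\|\rho_{f_t}\|_V\text{ is non-increasing in }t\,.
\end{equation}

We will sometimes generate the updates by independent rate-one Poisson clocks on $\R$, one per vertex, with $v_t$ the vertex of the $t$-th ring after time $0$. The \emph{age} $A_w(s)$ is the time elapsed at time $s$ since the last ring of $w$. At a ring of $v$, the other ages are independent copies of $A$. More precisely, the expected number of rings of $v$ in $[0,S]$ at which these ages violate a given condition is $S$ times the probability that independent copies of $A$ violate it.

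Suppose this probability is $O(n^{-k})$ for every $k$, uniformly in $v$. Then with probability tending to one (\emph{w.h.p.}) the condition holds at all rings in a time interval of polynomial length. We use two conditions of this kind. One is $\max_wA_w\le\log^2n$. The other is that a sum of at most $n$ independent variables, whose moments of each order are $O(1)$, lies within $n^{2/3}$ of its mean.

\subsection{Sketch of the proof}
Suppose that the opinions in a clique of size $k$ descend at speed $\nu$ in clock time. A vertex of age $A$ lags behind by $\nu A$, so the motion requires a total force of about $k^2\E[(\nu A)^q]=\gamma k^2\nu^q$. This is the source of $\Gamma(p)$. For $p\le2$ we show that no set of volume $k^2$ and small diameter resists more. The energy of a slow profile is then spent at a definite rate on moving such sets, and the slowest arrangement is found by maximizing $a_1a_2\ell^q$ subject to $a_1+a_2+\ell=1$.

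Section \ref{s:clusters} identifies these sets and solves the optimization problem. The upper bounds are proved in Sections \ref{s:small} and \ref{s:large}, and the matching examples appear in Section \ref{s:lower}.

\section{Dense clusters for $1<p\le2$}\label{s:clusters}

In Sections \ref{s:clusters} and \ref{s:small} we assume $1<p\le2$. Set $\nu_0:=n^{-2/q}$, so that $n^2\nu_0^q=1$ and $\nu_0/n=n/M$.

\subsection{Elementary inequalities}
Since $q\le1$,
\begin{equation}\label{eq:holder}
|\phi(x)-\phi(y)|\le2^{1-q}|x-y|^q\,.
\end{equation}
Integrating, we obtain
\begin{equation}\label{eq:taylor}
|x+s|^p-|x|^p-p\phi(x)s\le2|s|^p\,,\qquad|x+s|^p+|x-s|^p-2|x|^p\le2|s|^p\,.
\end{equation}
An update at $v$ does at least as well as moving $f(v)$ by $\pm s$. Thus
\begin{equation}\label{eq:young}
ps|\rho_f(v)|\le\cD_v(f)+2d_vs^p\qquad\text{for all }s>0\,.
\end{equation}
Summing over $v\in S$ and optimizing $s$ yields
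\begin{equation}\label{eq:force}
\|\rho_f\|_S\le C\vol(S)^{1/p}\,\cD(f)^{q/p}\,.
\end{equation}
Next, Taylor's formula gives $\cB(h,f)\ge\frac{pq}2\sum_e|\nabla(h-f)|^2\max(|\nabla f|,|\nabla h|)^{p-2}$, where edges on which both gradients vanish are omitted. By H\"older's inequality,
\begin{equation}\label{eq:uc}
\en(h-f)\le C\,\cB(h,f)^{p/2}\bigl(\en(f)+\en(h)\bigr)^{1-p/2}\,.
\end{equation}

\subsection{The clusters of a graph sequence}

\begin{lem}\label{le:clusters}
Every sequence of connected graphs with $n\to\infty$ has a subsequence with the following property. There are numbers $a_1\ge a_2\ge\dots>0$ (possibly finitely many, or none) and disjoint sets $W_i\subset V$ such that, for all fixed $i\ne j$,
\begin{itemize}
\item[(i)] $W_i$ has $d_G$-diameter $o(n)$, and $\vol(W_i)/n^2\to a_i^2$;
\item[(ii)] $d_G(W_i,W_j)/n\to\ell_{ij}>0$;
\item[(iii)] $\vol(V)/n^2\to\sum_ia_i^2$.
\end{itemize}
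\end{lem}

\begin{proof}
As long as possible, choose $x_j$ of maximal degree among the vertices at distance at least $3$ from $x_1,\dots,x_{j-1}$. Let $U_j$ consist of the vertices within distance $2$ of $x_j$ that lie in no earlier set, and put $U_j=\varnothing$ after the process stops. The $x_j$ have disjoint neighbourhoods and non-increasing degrees, so $d_{x_j}\le n/j$. Hence the complement of $U_1\cup\dots\cup U_J$ has volume at most $n^2/J$.

Pass to a subsequence along which $\vol(U_j)/n^2$ has a limit $m_j$ for each $j$, and $d_G(x_j,x_l)/n$ converges whenever $m_j,m_l>0$. Call two indices with positive $m_j$ equivalent if the latter limit is $0$. For each class, let $W_i$ be the union of its sets $U_j$ with $j\le J_n$, and let $a_i^2$ be the sum of all its $m_j$. If $J_n\to\infty$ slowly enough, then (i)--(iii) hold.
\end{proof}

We call such a sequence \emph{convergent}, and the $W_i$ its \emph{clusters}. Let $N_i=N_i(r):=\{v:d_G(v,W_i)\le rn\}$. By (i)--(iii),
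\begin{equation}\label{eq:annulus}
\lim_{r\to0}\limsup_{n\to\infty}\vol(N_i\setminus W_i)/n^2=0\,.
\end{equation}
In particular, only $o(n^2)$ edges leave $W_i$. A vertex has at most three neighbours on a geodesic, so a geodesic has volume at most $3n$. The part of $W_i$ off any geodesic therefore spans $(a_i^2/2-o(1))n^2$ edges, and so contains at least $(a_i-o(1))n$ vertices. Consequently,
\begin{equation}\label{eq:diam}
|W_i|\ge(a_i-o(1))n\,,\qquad\limsup\Diam(G)/n\le1-\sum_ia_i\,.
\end{equation}

Define
\[
P:=\sup\Bigl\{\min_{c\in\R}\sum_ia_i^2|x_i-c|^p:\ |x_i-x_j|^p\le\ell_{ij}^q\text{ for all }i\neq j\Bigr\}\,,\qquad P_*:=\frac{(q/2)^q}{(p+1)^{p+1}}\,.
\]
Then $K_p=(\gamma P_*)^{1/q}$. If $P>0$, there are at least two clusters, and we put $\ell:=\ell_{12}$ and $\sigma:=1-a_1-a_2-\ell$. By \eqref{eq:diam}, $\sum_{i\ge3}a_i\le\sigma$.

\begin{lem}\label{le:extremal}
We have $P\le P_*$. There is $\eta_0>0$, depending only on $p$, such that $P\ge P_*-\eta_0$ implies
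\[
\ell\ge\frac q{2(p+1)}\,,\qquad\sigma\le\frac\ell8\,,\qquad P\le(1-\sigma)P_*\,.
\]
If $P=P_*$, then $(a_1,a_2,\ell)=(1,1,q)/(p+1)$.
\end{lem}

\begin{proof}
For $a,b>0$,
\begin{equation}\label{eq:two}
\min_c\bigl(a^2|c|^p+b^2|1-c|^p\bigr)=(a^{-2/q}+b^{-2/q})^{-q}\le2^{-q}ab\,.
\end{equation}
On the simplex $a+b+l=1$, the function $2^{-q}ab\,l^q$ has maximum $P_*$, attained only at $(1,1,q)/(p+1)$.

Up to an additive constant, an admissible sequence $x$ is the integral of the indicators of its level sets over an interval of length at most $(1-\sum a_i)^{q/p}$. Minkowski's inequality and \eqref{eq:two} give
\[
P\le2^{-q}\Bigl(1-\sum_ia_i\Bigr)^q\sup_S\Bigl(\sum_{i\in S}a_i^2\Bigr)^{1/2}\Bigl(\sum_{i\notin S}a_i^2\Bigr)^{1/2}.
\]
Since $\sum_Sa_i^2\le(\max_Sa_i)\sum_Sa_i\le(\sum_Sa_i)^2$, we get $P\le P_*$. Moreover, if $P$ is close to $P_*$, then for some $S$ the sums and the maxima of the $a_i$ over $S$ and over its complement are all close to $1/(p+1)$. So $a_1,a_2$ are close to $1/(p+1)$, and $\sum_{i\ge3}a_i$ is small.

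Taking $c$ between $x_1$ and $x_2$ as in \eqref{eq:two} gives a second bound,
\[
P\le2^{-q}a_1a_2\ell^q+\sum_{i\ge3}a_i^2\le(1-\sigma)^{p+1}P_*+\sigma^2\,.
\]
The first inequality now forces $\ell$ to be close to $q/(p+1)$, so $\sigma$ is small. The second then gives $P\le(1-\sigma)P_*$. If $P=P_*$, then $\sigma=0$ and $2^{-q}a_1a_2\ell^q=P_*$.
\end{proof}

\begin{lem}\label{le:forces}
On a convergent sequence, consider profiles with $\en(f)=n$ and $\cD(f)=O(\nu_0)$. Then
\begin{equation}\label{eq:small}
\|\rho_f\|_S\le C\bigl(\vol(S)/n^2\bigr)^{1/p}\qquad\text{for all }S\subset V\,.
\end{equation}
Moreover $P>0$, and along a subsequence the limits $\rho_i:=\lim\rho_f(W_i)$ exist and satisfy $\sum_i|\rho_i|^{p/q}a_i^{-2/q}\ge P^{-1/q}$.
\end{lem}

\begin{proof}
The bound \eqref{eq:small} is \eqref{eq:force}. By \eqref{eq:morrey}, we may assume $0\le f\le n$. Along a subsequence, $\rho_f(W_i)$ converges and $f/n$ converges uniformly on $W_i$ to a constant $x_i$, where $|x_i-x_j|^p\le\ell_{ij}^q$. For every $c$ we have $\ip{\rho_f}{f/n-c}=1$. By \eqref{eq:small} and Lemma \ref{le:clusters}(iii), this identity passes to the limit:
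\[
1=\sum_i\rho_i(x_i-c)\le\Bigl(\sum_i|\rho_i|^{p/q}a_i^{-2/q}\Bigr)^{q/p}\Bigl(\sum_ia_i^2|x_i-c|^p\Bigr)^{1/p}.
\]
In particular the $x_i$ are not all equal. Minimize over $c$.
\end{proof}

\begin{proof}[\bf Proof of the lower bound on $c_p(n)$ for $1<p\le2$]
It suffices to consider sequences as in Lemma \ref{le:forces}. For $s\in\R$, compare the update at each $v\in W_i$ with subtracting $s\nu_0$ from $f(v)$. Use the second inequality of \eqref{eq:taylor} for the two ends of each edge inside $W_i$, and the first for the $o(n^2)$ edges that leave $W_i$. This gives
\[
\nu_0^{-1}\sum_{v\in W_i}\cD_v(f)\ge ps\rho_i-a_i^2|s|^p-o(1)\,.
\]
The maximum of $ps\rho_i-a_i^2|s|^p$ is $q|\rho_i|^{p/q}a_i^{-2/q}$. Summing over $i$, we get $\liminf\cD(f)/\nu_0\ge qP_*^{-1/q}=2(p+1)^{(p+1)/q}$. Now apply \eqref{eq:gap}.
\end{proof}

\section{Convergence rates for $1<p\le2$}\label{s:small}

The main estimate of this section says that every profile loses energy at the sharp rate over a suitable number of steps.

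\begin{prop}\label{pr:key}
Fix a convergent sequence, $\theta\in(0,1)$, and $\kappa>0$ with $\kappa(\gamma P)^{1/q}<p$. For all large $n$, every non-constant $f_0:V\to\R$ admits an integer $t\ge1$ such that
\begin{equation}\label{eq:key}
\E\max\Bigl\{\frac{\en(f_t)}{\en(f_0)},\,1-\theta\Bigr\}\le1-\frac{\kappa t}M\,.
\end{equation}
\end{prop}

\subsection{Motion of the clusters}
Suppose that, along a subsequence, some $f_0$ violates \eqref{eq:key} for every $t\ge1$. Normalize so that $\en(f_0)=n$. The case $t=1$ reads $\frac1n\sum_v\min\{\cD_v(f_0)/n,\theta\}<\kappa/M$. For large $n$ no minimum can equal $\theta$, so $\cD(f_0)<\kappa\nu_0$.

Thus Lemma \ref{le:forces} applies. It provides a finite set $I$ of clusters and speeds $\mu_i>0$ with
\begin{equation}\label{eq:speeds}
\gamma a_i^2\mu_i^q<|\rho_i|\quad(i\in I)\,,\qquad p\sum_{i\in I}|\rho_i|\mu_i>\kappa\,.
\end{equation}
By \eqref{eq:l1}, \eqref{eq:small} and \eqref{eq:morrey}, for all $t$ and all update sequences,
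\begin{equation}\label{eq:apriori}
\|\rho_{f_t}\|_V\le C\,,\qquad|f_t(u)-f_t(v)|\le n\,\bigl(d_G(u,v)/n\bigr)^{q/p}\,.
\end{equation}
In particular, $f_t$ varies by $o(n)$ on each cluster.

We will choose a small $r$, then a small $\delta$, and prove \eqref{eq:key} at $T:=\lfloor\delta M\rfloor$ for large $n$. We write $\varepsilon(r)$ for quantities independent of $n$ and $\delta$ that tend to $0$ with $r$. We write $\omega$ for deterministic quantities with $\lim_{\delta\to0}\limsup_n\omega=0$ for each fixed $r$. Constants in the proof may depend on the sequence and on the choices in \eqref{eq:speeds}.

\begin{claim}\label{cl:speed}
For each cluster $W_i$ there is $C_i$ such that
\[
|f_t(v)-f_{t'}(v)|\le C_i\,n|t-t'|/M+o(n)\,,
\]
uniformly in $v\in W_i$, in $t,t'$, and in the update sequence.
\end{claim}

\begin{proof}
Let $W^+$ consist of $W_i$ and its neighbours, and let $e(U)$ count the edges inside $U$. Choose a nonempty $U\subset W^+$ that maximizes $e(U)/|U|^{3/2}$. Since $e(W^+)\ge\vol(W_i)/2$, the maximum is at least a constant times $\sqrt n$. As $e(U)\le|U|^2$, the size $m:=|U|$ is of order $n$. By maximality and the strict convexity of $x^{3/2}$, there is $c>0$ such that every partition of $U$ into parts of size at least $m/5$ is crossed by at least $cn^2$ edges.

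Sort $V$ by the values of $f_t$, and let $u_1,\dots,u_m$ be the induced order on $U$. Put $b:=\lfloor cn/2\rfloor$. For $m/5\le j\le4m/5$, at least $cn^2/2$ edges join $\{u_1,\dots,u_j\}$ to $\{u_{j+b+1},\dots,u_m\}$. Let $S$ be the set of all vertices of $V$ that come after $u_j$. Then $\rho_{f_t}(S)$ is the sum of $|\nabla f_t|^q$ over the edges leaving $S$, so
\[
\tfrac12cn^2\bigl(f_t(u_{j+b})-f_t(u_j)\bigr)^q\le\rho_{f_t}(S)\le C\,.
\]
Adding boundedly many of these gaps, we see that the values $f_t(u_j)$ with $m/5\le j\le4m/5$ lie in an interval of length $O(\nu_0)$. The median of the profile on $U$ stays in this interval during the next $\lfloor m/5\rfloor$ updates. Hence it moves by $O(\nu_0(1+|t-t'|/n))$ between steps $t$ and $t'$. By \eqref{eq:apriori}, all values on $W_i$ are within $o(n)$ of this median.
\end{proof}

\begin{claim}\label{cl:cont}
For every update sequence and all $t\le T$,
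\[
|\ip{\rho_{f_0}}{f_t-f_0}|\le\omega n\,,\qquad\en(f_t)\ge(1-\omega)n\,,\qquad\|f_t-f_0\|_\infty\le\omega n\,.
\]
\end{claim}

\begin{proof}
For the first bound, use Claim \ref{cl:speed} on the first $k$ clusters. On the remaining vertices use \eqref{eq:small} and $|f_t-f_0|\le\osc(f_0)\le n$, and take $k$ large. The second bound follows from \eqref{eq:convex}. Since $\en(f_t)\le n$, we also get $\cB(f_t,f_0)\le\omega n$. By \eqref{eq:uc} and \eqref{eq:morrey}, $\osc(f_t-f_0)\le\omega n$. Finally, $|f_t-f_0|\le\omega n$ on $W_1$.
\end{proof}

Take $r$ so small that the sets $N_i$, $i\in I$, are disjoint and different from $V$. This is possible because there are at least two clusters. There are functions $\zeta_i:V\to[0,1]$ with
\begin{equation}\label{eq:cutoff}
\zeta_i=1\text{ on }W_i\,,\qquad\zeta_i=0\text{ off }N_i\,,\qquad\en(\zeta_i)\le C_rn^{-q}\,.
\end{equation}
Indeed, let $R:=\lfloor rn\rfloor$ and let $S_j$ be the set of vertices at distance $j$ from $W_i$. At least $R/2$ indices $0\le j<R$ satisfy $|S_j|+|S_{j+1}|\le4n/R$. Let $\zeta_i$ drop by equal amounts from $S_j$ to $S_{j+1}$ for these indices, and nowhere else.

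The next claim is where $\Gamma(p)$ enters.

\begin{claim}\label{cl:barrier}
If $r$ is small, and $\delta$ is small in terms of $r$, then w.h.p., for each $i\in I$,
\[
\sgn(\rho_i)(f_0-f_T)\ge\mu_i\delta n-o(n)\quad\text{on }W_i\,.
\]
\end{claim}

\begin{proof}
Replacing $f_0$ by $-f_0$ if necessary, assume $\rho_i>0$. Put $\nu:=\mu_i\nu_0$ and
\[
\psi(x):=\tfrac12\E\bigl[\phi(x+\nu A)+\phi(x-\nu A)\bigr]\,,\qquad\tilde\rho_f(v):=\sum_{w\sim v}\psi(f(v)-f(w))\,.
\]
The function $\psi$ is odd and increasing. By \eqref{eq:holder},
\begin{equation}\label{eq:psi}
|\psi(x)-\psi(y)|\le2|x-y|^q\,,\quad|\psi-\phi|\le2\gamma\nu^q\,,\quad\E\,\phi(x-\nu A)\ge\psi(x)-\gamma\nu^q\,.
\end{equation}

\medskip\noindent{\bf Step 1: a comparison profile.}
There is a function $u'$ that equals $f_0$ off $N_i$ and satisfies
\begin{equation}\label{eq:u}
\tilde\rho_{u'}(v)=\nu^q(\gamma d_v+n^{2/3})+|\tilde\rho_{f_0}(v)|\,\mathbf 1_{v\notin W_i}\qquad(v\in N_i)\,.
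\end{equation}
Indeed, these are the first-order conditions for minimizing $\sum_e\int_0^{\nabla u'(e)}\psi$ minus a linear functional, and this convex function is coercive because $N_i\ne V$. Put $m:=\max(f_0-u')\ge0$, $u:=u'+m$ and $z:=u-f_0$. Then $z\ge0$, $z=m$ off $N_i$, and $z$ vanishes somewhere. At a zero of $z$ we have $\tilde\rho_u\le\tilde\rho_{f_0}$, so by \eqref{eq:u} there is no zero in $N_i\setminus W_i$.

\medskip\noindent{\bf Step 2: $m$ is of order $n$.}
Let $\Delta:=\rho_i-\gamma a_i^2\mu_i^q>0$, and choose $\eta>0$ with $8\eta^qC_r<\Delta/2$. Suppose that $m\le\eta n$. Let $\chi$ be the truncation to $[0,1]$ of
\[
\frac z{\eta n}-1+2\zeta_i\,.
\]
Then $\chi=1$ on $W_i$ and $\chi=0$ off $N_i$. Since $\psi$ and $\phi$ are odd and only $o(n^2)$ edges leave $W_i$, \eqref{eq:psi} gives $\tilde\rho_{f_0}(W_i)\to\rho_i$. By \eqref{eq:u}, $\tilde\rho_u(W_i)\to\gamma a_i^2\mu_i^q$. By \eqref{eq:annulus}, \eqref{eq:small}, \eqref{eq:psi} and \eqref{eq:u}, the sum of $|\tilde\rho_u|+|\tilde\rho_{f_0}|$ over $N_i\setminus W_i$ is at most $\varepsilon(r)+o(1)$. So for small $r$ and large $n$,
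\begin{equation}\label{eq:test}
\sum_e\bigl(\psi(\nabla u)-\psi(\nabla f_0)\bigr)\nabla\chi=\ip{\tilde\rho_u-\tilde\rho_{f_0}}{\chi}\le-\Delta/2\,.
\end{equation}

On each edge, the first factor has the sign of $\nabla z$ and modulus at most $2|\nabla z|^q$. The second factor is $\nabla z/(\eta n)+2\nabla\zeta_i$ times a number in $[0,1]$. The product is thus nonnegative unless $|\nabla z|<2\eta n|\nabla\zeta_i|$, and in that case it is at least $-8(\eta n)^q|\nabla\zeta_i|^p$. By \eqref{eq:cutoff}, the sum in \eqref{eq:test} is at least $-8\eta^qC_r$, a contradiction. Hence $m>\eta n$, and $z(x)=0$ for some $x\in W_i$.

\medskip\noindent{\bf Step 3: comparison.}
Use Poisson clocks, and define
\[
b_s(w):=u(w)-\nu\bigl(s-A_w(s)\bigr)\,.
\]
This changes only at rings of $w$, and $b_0\ge f_0$. At a ring of $v\in N_i$,
\begin{equation}\label{eq:ring}
\sum_{w\sim v}\phi\bigl(b_s(v)-b_s(w)\bigr)=\sum_{w\sim v}\phi\bigl(u(v)-u(w)-\nu A_w(s)\bigr)\,.
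\end{equation}
By \eqref{eq:psi} and \eqref{eq:u}, the mean of this sum is at least $\nu^qn^{2/3}$. Each summand differs from a constant by at most $2\nu^qA_w^q$. By Section \ref{s:prelim}, w.h.p.\ \eqref{eq:ring} is nonnegative at all rings in $N_i$ during $[0,2\delta M/n]$. Also, w.h.p.\ the $T$-th ring, and the last ring of $x$ up to then, occur at times $(1+o(1))\delta M/n$.

Off $N_i$ we have $b_s\ge f_0+\eta n-2\mu_i\delta n$ for $s\le2\delta M/n$. For small $\delta$, Claim \ref{cl:cont} shows that this exceeds $f_t$ for all $t\le T$. Induction over the rings, using \eqref{eq:compare} in $N_i$, now shows that the profile stays below $b_s$ through the $T$-th ring. Thus $f_T(x)\le f_0(x)-\mu_i\delta n+o(n)$. By \eqref{eq:apriori}, the same holds on all of $W_i$.
\end{proof}

\subsection{From motion to energy}

\begin{proof}[\bf Proof of Proposition \ref{pr:key}]
We compare $f_t$ with a process in which the clusters indexed by $I$ move rigidly. Let $W:=\bigcup_{i\in I}W_i$ and $\Lambda:=\max_{i\in I}C_i$. Fix $w_i\in W_i$, and put $X_i(t):=f_0(w_i)-f_{t-1}(w_i)$, with $X_i(0):=0$. Let $\xi_i(0):=0$, and let $\xi_i(t)$ be the point nearest to $X_i(t)$ for which the increment $\xi_i'(t):=\xi_i(t)-\xi_i(t-1)$ satisfies
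\[
|\xi_i'(t)|\le\Lambda n/M=\Lambda\nu_0/n\,.
\]
Then $\xi_i(t)=X_i(t)+o(n)$ uniformly. Indeed, if $\xi_i(t)<X_i(t)$, then $\xi_i$ has risen at full speed since the last time it was at least $X_i$, and Claim \ref{cl:speed} applies. The other case is symmetric.

Set $h_0:=f_0$. Obtain $g_t$ from $h_{t-1}$ by subtracting $\xi_i'(t)$ on each $W_i$, $i\in I$. Put $h_t:=g_t^{v_t}$ if $v_t\notin W$, and $h_t:=g_t$ otherwise. On $W_i$ both functions equal $f_0-\xi_i(t)$. Since updates are nonexpansive, induction gives
\begin{equation}\label{eq:close}
\|g_t-f_{t-1}\|_\infty+\|h_t-f_t\|_\infty=o(n)
\end{equation}
uniformly in $t$ and in the update sequence.

The function $g_t$ is determined by $v_1,\dots,v_{t-1}$. Using \eqref{eq:convex} for the passage from $h_{t-1}$ to $g_t$, we get
\[
\E\,\en(h_t)\le\E\Bigl[\en(h_{t-1})-p\sum_{i\in I}\rho_{g_t}(W_i)\xi_i'(t)-\frac1n\sum_{v\notin W}\cD_v(g_t)\Bigr]\,.
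\]
Replace $\rho_{g_t}(W_i)$ by $\ip{\rho_{g_t}}{\zeta_i}$. By \eqref{eq:young} with $s=\Lambda\nu_0$, the cost for cluster $i$ is at most
\[
\frac{p\Lambda\nu_0}n\|\rho_{g_t}\|_{N_i\setminus W_i}\le\frac1n\sum_{v\in N_i\setminus W_i}\cD_v(g_t)+2\Lambda^p\,\frac{\vol(N_i\setminus W_i)}{n^2}\cdot\frac nM\,.
\]
The energy drops are absorbed by the last term of the preceding display. So for large $n$,
\begin{equation}\label{eq:step}
\E\,\en(h_t)\le\E\,\en(h_{t-1})-p\sum_{i\in I}\E\bigl[\ip{\rho_{g_t}}{\zeta_i}\xi_i'(t)\bigr]+\varepsilon(r)\frac nM\,.
\end{equation}

Next we show that $\ip{\rho_{g_t}}{\zeta_i}$ is close to $\rho_i$. H\"older's inequality and \eqref{eq:cutoff} give $|\ip{\rho_{g_t}}{\zeta_i}|\le C_r'(1+\en(g_t)/n)$. Since $\cD\le2\en$, we also have $(1-2/n)\E\,\en(g_t)\le\E\,\en(h_t)$. Hence $e_t:=\E\,\en(h_t)/n$ satisfies $e_t\le e_{t-1}+C_r''(1+e_t)/M$. It follows that $\E\,\en(g_t)\le(1+\omega)n$ for $t\le T$.

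With Claim \ref{cl:cont} and \eqref{eq:close}, this gives $\E\,\cB(g_t,f_0)\le\omega n$. By \eqref{eq:uc} and H\"older's inequality, $\E\,\en(g_t-f_0)\le\omega n$. Therefore \eqref{eq:holder} yields
\[
\E\,|\ip{\rho_{g_t}-\rho_{f_0}}{\zeta_i}|\le2\,\E\bigl[\en(g_t-f_0)^{q/p}\bigr]\,\en(\zeta_i)^{1/p}\le\omega\,.
\]
Also $|\ip{\rho_{f_0}}{\zeta_i}-\rho_i|\le\varepsilon(r)+o(1)$, by \eqref{eq:annulus} and \eqref{eq:small}. Summing \eqref{eq:step}, we obtain
\[
\E\,\en(h_T)\le n-p\sum_{i\in I}\rho_i\,\E\,\xi_i(T)+(\varepsilon(r)+\omega)\delta n\,.
\]

Since $|\xi_i(T)|\le\Lambda\delta n$, Claim \ref{cl:barrier} gives $\rho_i\E\,\xi_i(T)\ge|\rho_i|\mu_i\delta n-o(n)$. By \eqref{eq:convex}, \eqref{eq:apriori} and \eqref{eq:close},
\[
\en(f_T)\le\en(h_T)+p\ip{\rho_{f_T}}{f_T-h_T}\le\en(h_T)+o(n)\,.
\]
In view of \eqref{eq:speeds}, we can choose $r$ and then $\delta$ so that $\E\,\en(f_T)\le(1-\kappa\delta)n$ for large $n$. By Claim \ref{cl:cont}, we can also ensure that $\en(f_T)\ge(1-\theta)n$ always. So \eqref{eq:key} holds at $t=T$, contrary to the choice of $f_0$.
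\end{proof}

\begin{cor}\label{co:time}
On a convergent sequence, the expected number of steps until $\en(f_t)\le e_*$ is at most
\[
\frac Mp\bigl((\gamma P)^{1/q}+o(1)\bigr)\Bigl(\log_+\frac{\en(f_0)}{e_*}+o(1)\Bigr)\,,
\]
uniformly in $f_0$ and in $e_*>0$.
\end{cor}

\begin{proof}
Assume $\en(f_0)>e_*$. Apply Proposition \ref{pr:key} repeatedly to obtain stopping times $0=t_0<t_1<\cdots$, and stop when $\en(f_{t_j})\le e_*$. By Jensen's inequality,
\[
\log\max\{\en(f_{t_j}),(1-\theta)e_*\}+\kappa t_j/M
\]
is a supermartingale until then. So the final time has mean at most $\frac M\kappa\log\frac{\en(f_0)}{(1-\theta)e_*}$. Let $\theta\downarrow0$ and $p/\kappa\downarrow(\gamma P)^{1/q}$.
\end{proof}

\subsection{From energy to consensus}\label{s:finish}

\begin{proof}[\bf Proof of the upper bounds and of part (c) in Theorem \ref{th:main}]
It suffices to consider a convergent sequence, profiles $f_0:V\to[0,1]$, and tolerances $\epsilon$ that may depend on $n$. In this proof, $c$ and $C$ depend only on $p$. Put
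\[
y_t:=n^q\en(f_t)\,,\qquad Z_t:=n^{q+2/p}\,\cD(f_t)^{q/p}\,.
\]
A direct computation and \eqref{eq:force} give
\begin{equation}\label{eq:Z}
\E[y_t-y_{t+1}\mid f_t]=Z_t^{p/q}/M\,,\qquad n^q\|\rho_{f_t}\|_S\le C\bigl(\vol(S)/n^2\bigr)^{1/p}Z_t\,.
\end{equation}
For a real sequence $(m_t)$ and $b>0$,
\begin{equation}\label{eq:ode}
m_{t+1}\le m_t-b\,(m_t)_+^{p/q}\ \text{ for all }t\qquad\Longrightarrow\qquad m_t\le\bigl(q/(bt)\bigr)^q\,,
\end{equation}
because $m_t^{-1/q}$ grows by at least $b/q$ per step as long as $m_t$ stays positive.

Since $\en(f_t)=\ip{\rho_{f_t}}{f_t}\le\|\rho_{f_t}\|_V$, we have $y_t\le CZ_t$. By \eqref{eq:Z}, Jensen's inequality and \eqref{eq:ode}, $\E\,y_t\le C(M/t)^q$. Apply Markov's inequality on successive time intervals. For fixed $\eta\in(0,1]$ and large $n$, this gives
\begin{equation}\label{eq:nash}
\E\,t_\eta\le C\eta M\,,\qquad\text{where }t_\eta:=\min\{t:y_t\le\eta^{-q}\}\,.
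\end{equation}
By \eqref{eq:morrey}, $\epsilon$-consensus holds once $y_t\le\epsilon^p$. Taking $\eta=1$ and using Corollary \ref{co:time}, we get
\begin{equation}\label{eq:crude}
\E[\tau_p(\epsilon)]/M\le C+\bigl((\gamma P)^{1/q}+o(1)\bigr)\log\tfrac1\epsilon\,.
\end{equation}
As $P\le P_*$, this proves the upper bound in (b).

Now let $\epsilon\le\epsilon_p\le1/e$, and set $K:=\limsup\E[\tau_p(\epsilon)]/(M\log\frac1\epsilon)$. We show that, if $\epsilon_p$ is small, then $K\le K_p$, with strict inequality unless $P=P_*$.

\medskip\noindent{\bf Case 1: $P<P_*-\eta_0$.} Here \eqref{eq:crude} gives $K<K_p$ for small $\epsilon_p$.

\medskip\noindent{\bf Case 2: $P\ge P_*-\eta_0$.} Fix $\eta\in(\sigma,\ell/4]$, which is possible by Lemma \ref{le:extremal}. For large $n$, the set $S:=V\setminus(W_1\cup W_2)$ has volume at most $\eta^2n^2$. By \eqref{eq:diam}, $|S|\le(\ell+\sigma+o(1))n$ and $\Diam(G)\le(\ell+\eta)n$.

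The spheres around $W_1$ of radii $1,\dots,d_G(W_1,W_2)-1$ are nonempty disjoint subsets of $S$. All but $(\sigma+o(1))n$ of them are therefore singletons, and at least $(\ell-2\eta)n$ consecutive pairs consist of two singletons. Dropping by equal amounts across these pairs gives $\zeta:V\to[0,1]$ with $\zeta=1$ on $W_1$, $\zeta=0$ on $W_2$, and $n^q\en(\zeta)\le(\ell-2\eta)^{-q}$.

For $t\ge t_\eta$, let $h:=f_t(w_2)+(f_t(w_1)-f_t(w_2))\zeta$, where $w_i\in W_i$. Then $|f_t-h|\le1$ everywhere, and $|f_t-h|=o(1)$ off $S$ by \eqref{eq:morrey}. By \eqref{eq:convex} and \eqref{eq:Z}, for large $n$,
\[
y_t\le n^q\en(h)+pn^q\ip{\rho_{f_t}}{f_t-h}\le(\ell-2\eta)^{-q}+C\eta^{2/p}Z_t\,.
\]
So \eqref{eq:ode} applies to $m_t:=\E\,y_{t_\eta+t}-(\ell-2\eta)^{-q}$ with $b=c\eta^{-2/q}/M$. At $t':=t_\eta+\lceil\eta M\rceil$ it gives
\[
\E\,y_{t'}\le(\ell-2\eta)^{-q}+C\eta^{2-q}\le(\ell-2\eta)^{-q}+C\eta\,.
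\]

After time $t'$, it suffices by \eqref{eq:morrey} to reduce the energy by the factor $X:=(\ell+\eta)^qy_{t'}\epsilon^{-p}$. We have $\E X\le X_0:=(1+C\eta)\epsilon^{-p}$. Since $X_0\ge e$, the inequality $\log_+x\le\log X_0+x/X_0-1$ holds for all $x\geq0$. Thus $\E\log_+X\le p\log\frac1\epsilon+C\eta$. Combine this with \eqref{eq:nash} and Corollary \ref{co:time}, and let $\eta\downarrow\sigma$:
\[
K\le(\gamma P)^{1/q}+\frac{C\sigma}{\log(1/\epsilon_p)}\le(1-\sigma)K_p+\frac{C\sigma}{\log(1/\epsilon_p)}\,.
\]
If $\sigma>0$ and $\epsilon_p$ is small, the last expression is less than $K_p$. If $\sigma=0$, the middle one is at most $K_p$, with equality only when $P=P_*$.

\medskip
This proves the upper bound in (a). In the setting of (c), every convergent subsequence must have $P=P_*$, and so $(a_1,a_2,\ell)=(1,1,q)/(p+1)$. Since $|W_1|+|W_2|+d_G(W_1,W_2)\le n+1$, \eqref{eq:diam} forces $|W_i|=(a_i+o(1))n$ for $i=1,2$. As $W_i$ spans $(a_i^2/2-o(1))n^2$ edges, (c) follows.
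\end{proof}

\section{Energy decay for $p>3$}\label{s:large}

Label the vertices $1,\dots,n$ so that $f(1)\le\dots\le f(n)$, and write $g_{ij}:=f(j)-f(i)$. The flux through the $k$-th cut is
\[
F_k:=\sum_{i\le k<j,\ i\sim j}g_{ij}^q=-\rho_f(\{1,\dots,k\})\,,\qquad F_0=F_n=0\,.
\]
The following inequality is an equality for a linear profile on the path.

\begin{lem}\label{le:cut}
Let $p\ge3$. For every profile on a simple graph with $n$ vertices, connected or not,
\[
\sum_{i<j,\ i\sim j}g_{ij}^{q-1}\le(n-1)\max_kF_k^{1-1/q}\,.
\]
\end{lem}

\begin{proof}
\noindent{\bf Step 1.} We first prove that
\begin{equation}\label{eq:quad}
\sum_{i<j}\bigl(2g_{ij}-(j-i)g_{ij}^2\bigr)_+\le n-1\,.
\end{equation}
Let $H$ be the set of pairs $i<j$ with $(j-i)g_{ij}<2$. If $(i,j)\in H$ and $i\le i'<j'\le j$, then $(i',j')\in H$. Let $d_i^+$ and $R_i^+$ be the number and the sum of the terms $g_{ij}$, $(i,j)\in H$, with given $i$. Define $d_j^-$ and $R_j^-$ in the same way with given $j$. Lagrange's identity and $g_{hj}-g_{hi}=g_{ij}$ give
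\[
(R_h^+)^2=d_h^+\sum_{j:(h,j)\in H}g_{hj}^2-\sum_{h<i<j,\ (h,j)\in H}g_{ij}^2\,.
\]
For $(i,j)\in H$, exactly $d_j^--(j-i)$ indices $h<i$ have $(h,j)\in H$. Summing over $h$, and arguing symmetrically for $R^-$, we get
\[
\sum_h(R_h^\pm)^2=\sum_{(i,j)\in H}\bigl(j-i\pm(d_i^+-d_j^-)\bigr)g_{ij}^2\,.
\]
So the left side of \eqref{eq:quad} equals
\[
\frac12\sum_h\bigl(2R_h^+-(R_h^+)^2\bigr)+\frac12\sum_h\bigl(2R_h^--(R_h^-)^2\bigr)\,.
\]
Each summand is at most $1$, and $R_n^+=R_1^-=0$. This proves \eqref{eq:quad}.

\medskip\noindent{\bf Step 2.} For $x\ge0$ and $q\ge2$, we have $(q-1)x^{q-2}\le1+(q-2)x^{q-1}$ and $x^{q-2}+x\le1+x^{q-1}$. Adding these and multiplying by $x$ gives $qx^{q-1}-(q-1)x^q\le2x-x^2$. Take $x=(j-i)g_{ij}$, and use $(j-i)^{1-q}\le(j-i)^{-1}$:
\[
qg_{ij}^{q-1}\le(q-1)(j-i)g_{ij}^q+\bigl(2g_{ij}-(j-i)g_{ij}^2\bigr)_+\,.
\]
By scaling, we may assume $\max F_k=1$. The sum of $(j-i)g_{ij}^q$ over the edges is $\sum_kF_k\le n-1$. Summing the last display over the edges and using \eqref{eq:quad} completes the proof.
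\end{proof}

\begin{proof}[\bf Proof of the lower bound on $c_p(n)$ for $p>3$]
Consider a sequence of graphs and profiles along which $n^2\cD(f)/\en(f)$ has a finite limit. By \eqref{eq:gap}, we must show that this limit is at least $\pi^2q/p$. Normalize so that $\max F_k=1$. Some edge crosses each cut, so $g_{k,k+1}\le F_k^{1/q}$ and
\begin{equation}\label{eq:EF}
\en(f)=\sum_kF_k\,g_{k,k+1}\le\sum_kF_k^{p/q}\le n\,.
\end{equation}
In particular, $n\cD(f)$ is bounded.

Let $J=\{k+1,\dots,l\}$ and $\bar F:=\max_{k\le j\le l}F_j$. An edge leaving $J$ crosses cut $k$ or cut $l$. By H\"older's inequality, the sum of $g_{ij}^{q-1}$ over one cut is at most $n^{2/q}=o(n)$. Applying Lemma \ref{le:cut} to the graph induced on $J$, we obtain
\[
\sum_{v\in J}\sum_{w\sim v}|f(v)-f(w)|^{p-2}\le2(l-k)\bar F^{1-1/q}+o(n)\,.
\]
For each $\eta>0$, Taylor's formula gives
\[
|x+y|^p-|x|^p-p\phi(x)y\le(1+\eta)\tfrac{pq}2|x|^{p-2}y^2+C_\eta|y|^p\,.
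\]
Fix $s>0$, and compare each update in $J$ with a move by $-\sgn(\rho_f(J))\,s/n$. The terms $C_\eta|y|^p$ add up to $O(n^{2-p})=o(1/n)$. Hence, uniformly in $k<l$,
\begin{equation}\label{eq:local}
n\sum_{v\in J}\cD_v(f)\ge ps|F_l-F_k|-(1+\eta)pqs^2\,\frac{l-k}n\,\bar F^{1-1/q}-o(1)\,.
\end{equation}

In particular, $|F_l-F_k|\le C/s+Cs(l-k)/n+o(1)$ for each $s$. So along a subsequence, $x\mapsto F_{\lfloor nx\rfloor}$ converges uniformly on $[0,1]$ to a continuous function $F$ with $F(0)=F(1)=0$ and $\max F=1$.

Fix $\theta>0$ and put $z:=(F+\theta)^{p/(2q)}-\theta^{p/(2q)}$. Divide $[0,1]$ into $m$ equal intervals, on each of which $F$ varies by at most $\theta$. Let $\Delta_j$ denote the increment over the $j$-th interval, and $\bar F_j$ the maximum of $F$ there. Since $p/(2q)<1$ and $F+\theta\ge\bar F_j$ on this interval,
\[
\bar F_j^{\,1-1/q}(\Delta_jz)^2\le\frac{p^2}{4q^2}(\Delta_jF)^2\,.
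\]
Pass to the limit in \eqref{eq:local} on each interval, optimize $s$, and let $\eta\downarrow0$. This yields
\[
\liminf n\cD(f)\ge\frac p{4q}\sum_{j:\bar F_j>0}\frac{m(\Delta_jF)^2}{\bar F_j^{\,1-1/q}}\ge\frac qp\sum_jm(\Delta_jz)^2\,.
\]
Apply Wirtinger's inequality to the piecewise linear interpolant of $z$, which vanishes at $0$ and $1$. Letting $m\to\infty$ and then $\theta\downarrow0$, we get $\liminf n\cD(f)\ge\frac qp\pi^2\int_0^1F^{p/q}$. By \eqref{eq:EF}, $\limsup\en(f)/n\le\int_0^1F^{p/q}$. This integral is positive, so the claim follows.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{Consensus on barbells for $1<p<3$}
Let $\alpha\in\{\frac12,1\}$, $k:=2\lfloor\frac n{2(p+1)}\rfloor$ and $L:=n-2k-1$. The graph $G_{n,\alpha}$ consists of a path $0,1,\dots,L$ and two cliques $Q_-,Q_+$ of size $k$. Choose subsets $H_\pm\subset Q_\pm$ of size $\alpha k$. Join $0$ to all of $H_-$, and $L$ to all of $H_+$. Define $g>0$ and $\gamma_\alpha$ by
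\[
\alpha\,\E\,\phi(g-A)=(1-\alpha)\gamma\,,\qquad\gamma_\alpha:=\alpha^2\gamma+\alpha(1-\alpha)\,\E(g+A)^q\,.
\]
These equations imply
\begin{equation}\label{eq:gamma}
\gamma_\alpha-\gamma=\alpha(1-\alpha)\,\E\bigl[\phi(A+g)+\phi(A-g)-2\phi(A)\bigr]\,.
\end{equation}

\begin{thm}\label{th:barbell}
Fix $1<p<3$ and $\epsilon\in(0,1)$. On $G_{n,\alpha}$, let $f_0(j)=j/L$ on the path, $f_0=0$ on $Q_-$, and $f_0=1$ on $Q_+$. Then w.h.p.
\[
\tau_p(\epsilon)\ge\bigl((\gamma_\alpha/\gamma)^{1/q}K_p-o(1)\bigr)\,n^{\beta_p}\log\tfrac1\epsilon\,.
\]
\end{thm}

Taking $\alpha=1$ completes the proof of Theorem \ref{th:main}. If $q>1$ and $a>0$, then $\phi(a+g)+\phi(a-g)$ is strictly increasing in $g\ge0$. So \eqref{eq:gamma} gives $\gamma_{1/2}>\gamma$ for $p>2$, and Theorem \ref{th:fail} follows as well.

\begin{proof}
Put $\nu:=(\gamma_\alpha k^2)^{-1/q}$ and $\lambda:=2\nu/L$. Since $q<2$, we have $\nu\log^2n=o(1/n)$. Fix a small $\eta>0$, and define $u$ on the path by
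\[
u(j):=\Bigl(j-\frac L2\Bigr)+\frac\eta L\Bigl(j-\frac L2\Bigr)^2+\frac{5\eta L}4\,.
\]
Its values at $L$ and $0$ are $u_\pm:=\pm(1\pm3\eta)L/2$. For $v\in Q_\pm$, set
\[
u(v):=u_\pm\pm(1\pm2\eta)\bigl((\alpha k)^{-1/q}+\nu g\,\mathbf 1_{v\notin H_\pm}\bigr)\,.
\]
Use Poisson clocks, and let $b_s(w):=e^{-\lambda(s-A_w(s))}u(w)$. We claim that w.h.p., at every ring of every vertex $v$ during $[0,\lambda^{-1}\log\frac1\epsilon]$,
\begin{equation}\label{eq:sub}
\sum_{w\sim v}\phi\bigl(u(v)-e^{\lambda A_w}u(w)\bigr)\le0\,.
\end{equation}
We may assume that all ages, at time $0$ and at these rings, are at most $\log^2n$. Then $(e^{\lambda A_w}-1)u(w)=O(\nu\log^2n)$.

\medskip\noindent{\bf Case 1: $v$ lies on the path.} If $0<v<L$, the two arguments of $\phi$ add up to $-2\eta/L+o(1/n)<0$, which gives \eqref{eq:sub}. At $v=L$ the sum is $(1+\eta)^q-(1+2\eta)^q+o(1)$. At $v=0$ it is $(1-2\eta)^q-(1-\eta)^q+o(1)$. Both are negative.

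\medskip\noindent{\bf Case 2: $v\in Q_\pm$.} For $x,y>0$, let
\begin{align*}
\Psi_1(x,y)&:=x^q\gamma_\alpha/\alpha-\alpha\gamma y^q-(1-\alpha)\,\E(xg+yA)^q\,,\\
\Psi_2(x,y)&:=\alpha\,\E\,\phi(xg-yA)-(1-\alpha)\gamma y^q\,.
\end{align*}
Both functions vanish when $x=y$ and are strictly decreasing in $y$. For $w\in Q_\pm$, the variable $(e^{\lambda A}-1)u(w)/\nu$ converges to $\pm(1\pm3\eta)A$, and each of its moments is $O(1)$. If $v\in H_\pm$, the edge to the path contributes $\pm(1\pm2\eta+o(1))^q/(\alpha k)$, and $1/(\alpha k)=k\nu^q\gamma_\alpha/\alpha$. By Section \ref{s:prelim}, w.h.p.\ the sum in \eqref{eq:sub} equals
\[
k\nu^q\bigl(\pm\Psi_j(1\pm2\eta,1\pm3\eta)+o(1)\bigr)
\]
at all these rings, with $j=1$ for $v\in H_\pm$ and $j=2$ otherwise. This is negative for both signs, so \eqref{eq:sub} holds.

\medskip
Initially $f_0\ge\frac12-2\eta+b_0/L$. By \eqref{eq:sub} and the reversed form of \eqref{eq:compare}, the profile at clock time $s$ stays above $\frac12-2\eta+b_s/L$. Its value at $L$ is thus at least $\frac12-2\eta+\frac12e^{-\lambda s}$. By symmetry, w.h.p.\ its value at $0$ is at most $\frac12+2\eta-\frac12e^{-\lambda s}$.

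So the oscillation still exceeds $\epsilon$ at $s=\lambda^{-1}\log\frac1{\epsilon+5\eta}$. By then there have been $(1+o(1))ns$ updates w.h.p. Finally,
\[
\frac n\lambda=\frac{nL}2(\gamma_\alpha k^2)^{1/q}=\bigl((\gamma_\alpha/\gamma)^{1/q}K_p+o(1)\bigr)n^{\beta_p}\,,
\]
and $\eta$ was arbitrary.
\end{proof}

\subsection{Slow energy decay on barbells and paths}
By \eqref{eq:gap}, the following two examples complete the proof of Theorem \ref{th:energy}.

\medskip\noindent{\bf Case $1<p\le2$.} On $G_{n,1}$, let $f(j)=j$ on the path, $f=-k^{-1/q}$ on $Q_-$, and $f=L+k^{-1/q}$ on $Q_+$. The force vanishes at every vertex of the path, so $\cD_v(f)=0$ there. At a clique vertex, convexity gives
\[
\cD_v(f)\le\max_{s\geq0}\bigl(ps/k-(k-1)s^p\bigr)=qk^{-p/q}(k-1)^{-1/q}\,.
\]
Since $\en(f)\ge L$, we obtain
\[
\frac{\cD(f)}{\en(f)}\le(1+o(1))\frac{2qk^{-2/q}}L=\bigl(2(p+1)^{(p+1)/q}+o(1)\bigr)\frac nM\,.
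\]

\medskip\noindent{\bf Case $p>3$.} On the path with $n$ vertices, let the $j$-th increment of $f$ be $z_j^{2/p}$, where $z_j:=\sin(\pi j/n)$. Then $\en(f)=n/2$, and each endpoint has drop $O(n^{-2})$. At an inner vertex with adjacent increments $a,b$, the drop is $a^p+b^p-2(\frac{a+b}2)^p$. Its ratio to $(a^{p/2}-b^{p/2})^2$ is bounded, and tends to $q/p$ as $a/b\to1$. Hence
\[
\cD(f)=\Bigl(\frac qp+o(1)\Bigr)\sum_j(z_j-z_{j-1})^2=\Bigl(\frac qp+o(1)\Bigr)\frac{\pi^2}{n^2}\,\en(f)\,.
\]

\section{Open problems and concluding remarks}\label{s:open}

The path is asymptotically extremal for the energy estimate when $p>3$, and its relaxation time is $(2/\pi^2+o(1))n^2$. This suggests the following.

\begin{question}
For $p>3$, does $T_p(n,\epsilon)/(n^3\log\frac1\epsilon)$ tend to $2/\pi^2$ as $n\to\infty$ and then $\epsilon\to0$?
\end{question}

For $2<p<3$, Theorem \ref{th:barbell} shows that joining the path to only half of each clique already beats $K_p$. We have no reason to expect that this choice is optimal.

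\begin{question}
What are the asymptotics of $T_p(n,\epsilon)$ and $c_p(n)$ for $2<p\le3$?
\end{question}

Finally, we have not computed $\epsilon_p$. It would be interesting to know the full range of $\epsilon$ in which Theorem \ref{th:main}(a) holds.

\end{document}
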